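\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathcal C}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Contact metric manifolds of negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blair conjectured that a contact metric manifold has positive sectional curvature somewhere, unless it is three-dimensional and flat. We study this conjecture without assuming compactness. We show that it fails locally in every dimension, but that no complete contact metric manifold has curvature bounded above by a negative constant. We also classify the complete contact metric three-manifolds of finite volume with nonpositive Ricci curvature.
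\end{abstract}

\maketitle

\footnote[0]{2020 \textit{Mathematics Subject Classification}: Primary 53C25. Secondary 53C20, 53D10.\\
\textit{Key words}: Contact metric manifolds, nonpositive curvature, Reeb flow, visibility}

\section{Introduction}

A contact metric manifold is a connected Riemannian manifold $(M,g)$ of dimension $2n+1\geq3$ with a unit vector field $\xi$ and a skewsymmetric tensor field $\phi$ such that
\[
\phi^2=-I+\eta\otimes\xi,\qquad d\eta=2\omega,
\]
where $\eta=g(\xi,\cdot)$ and $\omega(X,Y)=g(\phi X,Y)$. Then $\eta$ is a contact form with Reeb vector field $\xi$ and contact distribution $\C=\ker\eta$, and $g$ is said to be associated with $\eta$. Every contact form has associated metrics. Up to scaling, the contact hypersurfaces in K\"ahler manifolds of complex dimension at least three are examples \cite{BS}.

Consider the Euclidean space $\R^3$ with $\eta=\cos(2z)dx+\sin(2z)dy$. The Reeb orbits fill each horizontal plane with parallel lines, whose direction turns at a constant rate with the height. This is a flat contact metric manifold. Blair \cite{B76} proved that there are no flat examples in higher dimensions. He conjectured that every contact metric manifold of nonpositive sectional curvature is flat, and hence three-dimensional. As formulated in \cite{B19} and \cite[Conjecture 1.1]{K}, the conjecture contains no global hypothesis.

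Constant negative curvature was excluded by Olszak \cite{Ol} for $n\geq2$, and for $n=1$ see \cite{K}. Lotta \cite{L} treated simply connected homogeneous contact metric manifolds. A theorem of Zeghib \cite{Z} excludes negative curvature on closed manifolds. In dimension three, Etnyre, Komendarczyk and Massot \cite{EKM} proved that a complete associated metric of nonpositive curvature forces tightness. Krouglov \cite{K} and Perrone \cite{P} proved the conjecture in this dimension for certain classes of contact structures, and Krouglov found a local counterexample. Our first two results concern negative curvature in all dimensions.

\begin{thm}\label{complete}
There is no complete contact metric manifold whose sectional curvature is bounded above by a negative constant.

More generally, let $M$ be a complete contact metric manifold of nonpositive sectional curvature. Assume that $\dim M=3$, or that all planes containing $\xi$ have negative curvature. Then the universal covering of $M$ does not satisfy the visibility axiom. In particular, it is not Gromov hyperbolic.
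\end{thm}

\begin{thm}\label{local}
In every dimension, each contact form has near each point an associated metric of negative sectional curvature.
\end{thm}

Thus the conjecture without global hypotheses is false in every dimension, and Zeghib's obstruction remains valid when compactness is replaced by completeness and a negative upper bound. No lower curvature bound and no group action are needed. In dimension three we can also treat the Ricci curvature, whose component along $\xi$ was studied by Hozoori \cite{H}.

\begin{thm}\label{ricci}
Let $M$ be a complete contact metric three-manifold of finite volume. Then $\Ric\leq0$ if and only if there are local orthonormal frame fields $E_1,E_2=\phi E_1,\xi$ with
\begin{equation}\label{lie}
[E_1,E_2]=-2\xi,\quad [E_2,\xi]=(\lambda-1+a)E_1,\quad[\xi,E_1]=(a-\lambda-1)E_2,
\end{equation}
where $\lambda\geq1$ and $a\geq0$ are constants with $(\lambda-1)a=0$. In particular, the Ricci curvature of $M$ is not negative, and if the sectional curvature is nonpositive then $M$ is flat.
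\end{thm}

The Lie algebra \eqref{lie} is $\mathfrak e(2)$ for $(\lambda,a)=(1,0)$, $\mathfrak e(1,1)$ for $(\lambda,a)=(1,2)$, and $\mathfrak{sl}_2(\R)$ otherwise. All these examples have compact quotients.

We do not settle the conjecture for all complete metrics. In dimension three the remaining case is that of infinite volume without visibility. In higher dimensions we also have to leave out visibility manifolds on which some plane containing $\xi$ has zero curvature.

Our argument has some resemblance to the method of Berndt and Suh \cite{BS}. They express the contact condition as an identity which pairs the principal curvatures of a hypersurface, differentiate it to bring in the curvature tensor, and use Jacobi fields to find where the normal geodesics meet, possibly at infinity. We work with the Reeb geodesics. The contact condition forces half of the Jacobi fields to be bounded, so that the focal sets at infinity have only half the dimension of the ideal boundary. The passage from a local to a global product structure follows an idea from \cite{Z}. The use of symplectic area to exclude branching comes from Barbot's work on contact Anosov flows \cite{Ba}, and its expression by Busemann functions goes back to Otal \cite{Ot}.

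Section \ref{general} contains the general theory and the local examples. In Section \ref{infinity} we study the Reeb flow at infinity, and in Section \ref{three} we turn to dimension three.

\section{The Reeb flow of a contact metric manifold}\label{general}

We use $d\eta(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y])$ and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The following facts are standard (see \cite[Chapter 6]{B10}, where $\phi$ has the opposite sign). We have $\nabla_\xi\xi=0$ and $\nabla_\xi\phi=0$, and there is a symmetric endomorphism $S$ of $\C$ with
\begin{equation}\label{pair}
\nabla_X\xi=\phi SX\quad(X\in\C),\qquad S\phi+\phi S=2\phi .
\end{equation}
The second identity is the one satisfied by the shape operator of a contact hypersurface \cite[Proposition 2.2]{BS}. It says that $h=S-I$ anticommutes with $\phi$.

The flow $\Phi_t$ of $\xi$ preserves $\C$ and $\omega$, and its orbits are geodesics. For $v\in\C$ the vector field $Y_v(t)=d\Phi_t(v)$ is therefore a Jacobi field, and $Y_v'=\phi SY_v$. Differentiating once more, we obtain for the Jacobi operator $R_\xi=R(\cdot,\xi)\xi$ on $\C$ that
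\begin{equation}\label{riccati}
R_\xi=-\nabla_\xi(\phi S)-(\phi S)^2=I-h^2-\phi\nabla_\xi h .
\end{equation}
The last term anticommutes with $\phi$, and so $R_\xi+\phi R_\xi\phi^{-1}=2(I-h^2)$. This gives:

\begin{prop}\label{invertible}
We have $\Ric(\xi,\xi)=2n-{\rm tr}(h^2)$. If $R_\xi$ is negative definite, then $h^2>I$ and $S$ is invertible.
\end{prop}

We now prove Theorem \ref{local}. By Darboux's theorem we may assume that $\eta=dz+\langle Jv,dv\rangle$ near the origin of $\R^{2n}\times\R$, where $J$ is the standard complex structure. Then $\xi=\partial_z$. If $A(v,z)$ is a symmetric matrix anticommuting with $J$, then
\[
g=\eta^2+\langle e^{2A}dv,dv\rangle
\]
is an associated metric, with $\phi=e^{-2A}J$ on $\C\cong\R^{2n}$. Let $L$ be complex conjugation and denote by $g_c$ the metric defined by
\[
A=3zL-c\big(\langle v,\cdot\rangle v-\langle Jv,\cdot\rangle Jv\big),\qquad c\geq0 .
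\]
First let $c=0$. Along the $z$-axis, the fields $E_X=e^{-3zL}X$ with constant $X\in\R^{2n}$ give an orthonormal trivialization of $\C$. In it we have $\phi=J$ and $\phi S=J+3L$, and $\nabla_\xi E_X=\phi E_X$. Thus $\nabla_\xi(\phi S)=6JL$, and \eqref{riccati} gives $R_\xi=-8I-6JL\leq-2I$.

Up to terms of third order, $g_c-g_0$ equals $k=-2c(\langle v,dv\rangle^2-\langle Jv,dv\rangle^2)$. Every plane at the origin has an orthonormal basis $X,\,Y+t\xi$ with $X,Y\in\C$. Its sectional curvatures for $g_c$ and $g_0$ differ by
\[
\partial_X\partial_Yk(X,Y)-\tfrac12\big(\partial_X^2k(Y,Y)+\partial_Y^2k(X,X)\big)=-2c\big(|Y|^2+3\langle JX,Y\rangle^2\big).
\]
Its curvature for $g_c$ is therefore at most $-2t^2+C(|t||Y|+|Y|^2)-2c|Y|^2$, with $C$ independent of $c$. For large $c$ this is negative for all planes at the origin, and so $g_c$ has negative curvature in a neighbourhood. This proves Theorem \ref{local}.

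\smallskip
Now let $M$ be complete with nonpositive sectional curvature. Then the norm of every Jacobi field is convex. We define
\[
\C^\pm=\{v\in\C: |Y_v(\pm t)|\leq|v|\text{ for all }t\geq0\}.
\]
By convexity, $v\in\C^\pm$ if and only if $Y_v(\pm t)$ is bounded for $t\geq0$. So the fibres of $\C^\pm$ are linear subspaces.

\begin{prop}\label{splitting}
Let $M$ be a complete contact metric manifold of nonpositive sectional curvature, and assume that $S$ is invertible everywhere. Then the following statements hold:
\begin{itemize}
\item[(i)] $\C^+$ and $\C^-$ are continuous subbundles of rank $n$, and $\C=\C^+\oplus\C^-$.
\item[(ii)] No Reeb orbit has a nonzero parallel Jacobi field perpendicular to $\xi$.
\end{itemize}
\end{prop}

\begin{proof}
The map $d\Phi_t:\C_x\to\C_{\Phi_t(x)}$ preserves $\omega$, and $g=\omega(\cdot,\phi\,\cdot)$ on $\C$. Hence its singular values occur in reciprocal pairs. So there is an $n$-dimensional subspace on which $|Y_v(t)|\leq|v|$, and by convexity this inequality holds at all times between $0$ and $t$. Limits of these subspaces for $t\to\pm\infty$ show that $\dim\C_x^\pm\geq n$.

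If $v\in\C_x^+\cap\C_x^-$, then $|Y_v|$ is bounded and convex, hence constant. From $(|Y_v|^2)''\geq2|Y_v'|^2$ we get $\phi Sv=0$, and so $v=0$. Thus both spaces have dimension $n$. Since $\C^\pm$ are closed subsets of $\C$, they are continuous subbundles.

Let $E$ be a parallel Jacobi field perpendicular to $\xi$. For $v\in\C^\pm$ the function $g(Y_v,E)$ is affine and bounded on a half-line, hence constant. So $g(\phi Sv,E)=0$ for all $v\in\C^+\oplus\C^-=\C$, which implies $E=0$.
\end{proof}

\section{The Reeb flow at infinity}\label{infinity}

Let $M$ be a complete simply connected manifold of nonpositive curvature and dimension $2n+1$. Its ideal boundary $\partial M$ is homeomorphic to $S^{2n}$. We fix $o\in M$ and denote by $f_\zeta$ the Busemann function of $\zeta\in\partial M$ with $f_\zeta(o)=0$. This is a convex $C^2$ function, and together with its first two derivatives it depends continuously on $\zeta$. A Jacobi field $Y$ perpendicular to a ray towards $\zeta$ is bounded if and only if $Y'=-\nabla_Y\grad f_\zeta$ (see \cite{HI}).

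The visibility axiom of Eberlein and O'Neill \cite{EO} requires that a geodesic segment subtends an arbitrarily small angle at $o$ when it is sufficiently far from $o$. It holds if $M$ is Gromov hyperbolic, and in particular if the curvature has a negative upper bound \cite[Chapter III.H]{BH}. For a sequence of geodesics $\gamma_k$ with endpoints $a_k,b_k\in\partial M$ it has the following consequences:
\begin{itemize}
\item[(V1)] If $a_k\to a$ and $b_k\to b$ with $a\neq b$, then all $\gamma_k$ meet a fixed compact set.
\item[(V2)] If $x_k\in\gamma_k$ and $x_k\to\zeta\in\partial M$, then a subsequence of $(a_k)$ or of $(b_k)$ converges to $\zeta$.
\end{itemize}
The first is immediate. For the second, after passing to a subsequence, either the $\gamma_k$ converge to a geodesic with endpoint $\zeta$, or they leave every compact set and subtend angles tending to zero.

Throughout this section we assume that $M$ is such a visibility manifold, that it is a contact metric manifold, and that $S$ is invertible everywhere. We will show that this is impossible.

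We define continuous maps $e_\pm:M\to\partial M$ by $e_\pm(x)=\lim_{t\to\pm\infty}\Phi_t(x)$, and put
\[
e=(e_-,e_+),\qquad\Sigma=e(M)\subset(\partial M\times\partial M)\setminus\Delta,
\]
where $\Delta$ is the diagonal. Two distinct geodesics with the same endpoints bound a flat strip. By Proposition \ref{splitting}(ii), the fibres of $e$ are therefore exactly the Reeb orbits. From (V1) we see that $\Sigma$ is closed in the complement of $\Delta$. We also see that if $e(x_k)\to e(x)$, then the orbits through $x_k$ contain points converging to $x$.

\begin{prop}\label{product}
Each point of $\Sigma$ has an open neighbourhood in $\Sigma$ of the form $A_0\times B_0$, where $A_0$ and $B_0$ are topologically embedded open $n$-discs in $\partial M$.
\end{prop}

\begin{proof}
Let $e(x)=(a,b)$, and let $N$ be a small neighbourhood of $x$ in the sphere of radius one around $\Phi_1(x)$. Then $T_xN=\C_x$. The distance from $\Phi_1(x)$ is convex along each orbit and has negative derivative at the points of $N$. So each orbit meets $N$ at most once, and $e$ maps $N$ homeomorphically onto an open subset of $\Sigma$.

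We choose coordinates on $N$ with values in $\C_x^+\oplus\C_x^-$, whose differential at $x$ is the identity. The spaces $F^\pm=(\C^\pm\oplus\R\xi)\cap TN$ form continuous distributions of rank $n$. After shrinking $N$ they are graphs over the factor $\C_x^\pm$. A $C^1$ curve tangent to $F^+$ keeps bounded length under $\Phi_t$ for $t\geq0$, and so $e_+$ is constant on it.

We have $e_+(y)=\zeta$ if and only if $\xi+\grad f_\zeta$ vanishes at $y$. For $\zeta=b$, the derivative of this vector field at $x$ in the direction $v\in\C_x$ is $\phi Sv+\nabla_v\grad f_b$. It has kernel $\C_x^+$, and hence an $n$-dimensional image. We trivialize $TM$ near $x$, project $\xi+\grad f_\zeta$ onto this image, and apply the implicit function theorem with parameter $\zeta$.

This gives closed balls $D^\pm\subset\C_x^\pm$ of the same small radius with the following property. For $\zeta$ near $b$, the set $e_+^{-1}(\zeta)\cap(D^+\times D^-)$ is contained in the graph of a $C^1$ map from $D^+$ to the interior of $D^-$. This map has Lipschitz constant at most $1/2$ and depends continuously on $\zeta$.

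If this set contains a point $y$, then it is the whole graph. Indeed, by Peano's theorem each segment in $D^+$ issuing from the projection of $y$ can be lifted to a curve which starts at $y$ and is tangent to $F^+$. The lift lies in $e_+^{-1}(\zeta)$, hence in the graph, and so it can be continued over the entire segment.

In the same way, the fibres of $e_-$ through points near $x$ are $C^1$ graphs over $D^-$. By the contraction principle, any two graphs from different families meet in exactly one point, which depends continuously on them.

Let $A_0$ be the image under $e_-$ of a small open disc around $x$ in the fibre of $e_+$, and define $B_0$ with the roles exchanged. These are embedded discs because $e$ is injective on $N$. The intersection property shows that $A_0\times B_0\subset e(N)$, and this subset is open by invariance of domain.
\end{proof}

It follows that $\{a':(a',b)\in\Sigma\}$ is an $n$-dimensional topological manifold which is closed in $\partial M\setminus\{b\}$. For $(a,b)\in\Sigma$ we denote by $A(a,b)$ its connected component containing $a$. Likewise, $B(a,b)$ is the component of $\{b':(a,b')\in\Sigma\}$ containing $b$. These are the focal sets at infinity. Since $A(a,b)\cup\{b\}$ and $B(a,b)\cup\{a\}$ are compact, so is
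\[
F(a,b)=A(a,b)\cup B(a,b).
\]
Our aim is to show that this set does not depend on $(a,b)$. We use the same letter for a path and its image.

\begin{prop}\label{square}
Let $\alpha,\beta:[0,1]\to\partial M$ be disjoint paths such that $\alpha\times\{\beta(0)\}$ and $\{\alpha(0)\}\times\beta$ are contained in $\Sigma$. Then $\alpha\times\beta\subset\Sigma$.
\end{prop}

\begin{proof}
The set of all $s$ with $\{\alpha(s)\}\times\beta\subset\Sigma$ contains $0$. It is closed because $\alpha\times\beta$ does not meet $\Delta$.

Let $s_0$ belong to this set. Choose $0=t_0<\dots<t_k=1$ and product neighbourhoods $A_i\times B_i$ which contain $\{\alpha(s_0)\}\times\beta([t_{i-1},t_i])$. Suppose that $(\alpha(s),\beta(t_{i-1}))\in\Sigma$ for all $s$ near $s_0$, as is the case for $i=1$. Since $A_i\times B_i$ is open in $\Sigma$, we get $\alpha(s)\in A_i$ for $s$ near $s_0$. Hence $(\alpha(s),\beta(t))\in\Sigma$ for $t_{i-1}\leq t\leq t_i$. By induction on $i$ the set is open, and so it is $[0,1]$.
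\end{proof}

\begin{prop}\label{avoid}
Let $\beta$ be an embedded arc from $b_0$ to $b_1$ with $\{a_0\}\times\beta\subset\Sigma$. Then
\[
A(a_0,b_0)\subset A(a_0,b_1)\cup\beta .
\]
\end{prop}

\begin{proof}
We put $A=A(a_0,b_0)$ and note that $a_0\notin\beta$. Let $a_1\in A\setminus\beta$ with $a_1\neq a_0$. By Proposition \ref{square} it suffices to join $a_0$ to $a_1$ by a path in $A\setminus\beta$.

First assume that $n\geq2$. The set $Z=A\cap\beta$ is closed in $A$, and $Z\cup\{b_0\}$ is a compact subset of an arc. So the \v{C}ech cohomology of $Z$ with compact supports vanishes in positive degrees. Duality on the manifold $A$ (see \cite[Chapter VIII]{D}) gives
\[
H_1(A,A\setminus Z;{\mathbb Z}_2)\cong\check H_c^{n-1}(Z;{\mathbb Z}_2)=0 .
\]
Hence $A\setminus Z$ is path connected.

Now let $n=1$. For $(a,b)=e(x)$ we put
\[
P(a,b)=-f_a(x)-f_b(x)=-\min_M(f_a+f_b).
\]
This is a continuous function on $\Sigma$. If $a$ and $b$ converge to the same point $\zeta$, then $P(a,b)\to\infty$, as we see by evaluating $f_a+f_b$ far out on the ray from $o$ to $\zeta$.

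Consider a nondegenerate rectangle with corners $(a,b),(a',b),(a',b'),(a,b')$ in one of the product neighbourhoods constructed above. Its boundary corresponds to a piecewise $C^1$ Jordan curve in the surface $N$. We have $\eta=-df_b$ along $e_+^{-1}(b)$ and $\eta=df_a$ along $e_-^{-1}(a)$. Since $d\eta$ is an area form on $N$, Stokes' theorem gives
\begin{equation}\label{area}
P(a,b)+P(a',b')-P(a',b)-P(a,b')=-\oint\eta\neq0 .
\end{equation}

Let $\alpha$ be an embedded arc in $A$ from $a_0$ to $a_1$, and suppose that it meets $\beta$. Let $t_0$ be the first time with $\beta(t_0)\in\alpha$, say $\beta(t_0)=\alpha(s_0)$. Then $t_0>0$ and $0<s_0<1$. By Proposition \ref{square} we have $\alpha\times\beta([0,t_0))\subset\Sigma$.

By \eqref{area} and continuity, the mixed differences of $P(\alpha(s),\beta(t))$ have the same sign on all small rectangles in $[0,1]\times[0,t_0)$. By additivity they have this sign on all rectangles. So for each $t<t_0$ the function
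\[
s\mapsto P(\alpha(s),\beta(t))-P(\alpha(s),\beta(0))
\]
is monotone. For $t\to t_0$ its values at $s=0$ and $s=1$ remain bounded, because $(a_0,\beta(t_0))$ and $(a_1,\beta(t_0))$ belong to $\Sigma$ by closedness. Its value at $s_0$ tends to infinity. This is a contradiction, and hence $\alpha$ does not meet $\beta$.
\end{proof}

In the situation of Proposition \ref{avoid} we have $\beta\subset B(a_0,b_0)=B(a_0,b_1)$. Therefore $F(a_0,b_0)\subset F(a_0,b_1)$, and reversing $\beta$ gives equality. Replacing $(\xi,\phi)$ by $(-\xi,-\phi)$ exchanges the two factors. So $F$ is constant on each product neighbourhood, and thus on the connected space $\Sigma$.

Consequently the endpoints of all Reeb orbits lie in one compact set $F$. Since there is an orbit through every point of $M$, (V2) implies $F=\partial M$. But $F$ is a countable union of compact $n$-discs, and these are nowhere dense in $S^{2n}$. This contradicts Baire's theorem. Applying this to universal coverings, we conclude:

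\begin{prop}\label{novisibility}
Let $M$ be a complete contact metric manifold of nonpositive sectional curvature on which $S$ is invertible everywhere. Then the universal covering of $M$ does not satisfy the visibility axiom.
\end{prop}

\section{Contact metric manifolds of dimension three}\label{three}

Let $\dim M=3$ and $\Ric(\xi,\xi)\leq0$. By Proposition \ref{invertible} the eigenvalues of $h$ are $\pm\lambda$, where $\lambda\geq1$ is a smooth function. We choose a local unit vector field $E_1$ with $hE_1=\lambda E_1$ and put $E_2=\phi E_1$. We define
\[
a=g(\nabla_\xi E_1,E_2),\quad b=g(\nabla_{E_1}E_1,E_2),\quad c=g(\nabla_{E_2}E_1,E_2),\quad W=cE_1-bE_2 .
\]
The function $a$ and the vector field $W$ do not depend on the sign of $E_1$, and so they are globally defined. From \eqref{pair} we get $\nabla_{E_1}\xi=(\lambda+1)E_2$ and $\nabla_{E_2}\xi=(\lambda-1)E_1$. Hence
\[
[E_1,E_2]=-bE_1-cE_2-2\xi,\quad[E_2,\xi]=(\lambda-1+a)E_1,\quad[\xi,E_1]=(a-\lambda-1)E_2,
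\]
and $\dv W=E_1c-E_2b+b^2+c^2$. The usual computation in this frame gives the sectional curvatures
\begin{equation}\label{sectional}
\begin{gathered}
K(E_1,E_2)=-\dv W+\lambda^2-1-2a,\\
K(\xi,E_1)=1-\lambda^2+2\lambda a,\qquad K(\xi,E_2)=1-\lambda^2-2\lambda a,
\end{gathered}
\end{equation}
as well as $R(E_1,E_2)\xi=r_1E_1+r_2E_2$ with $r_1=E_1\lambda+2\lambda c$ and $r_2=2\lambda b-E_2\lambda$. With respect to $E_1,E_2,\xi$ we thus have
\begin{equation}\label{matrix}
\Ric=\begin{pmatrix}
-\dv W+2(\lambda-1)a&-\xi\lambda&-r_2\\
-\xi\lambda&-\dv W-2(\lambda+1)a&r_1\\
-r_2&r_1&2(1-\lambda^2)
\end{pmatrix}.
\end{equation}
If we put $V=r_1E_1-r_2E_2$ and denote by $\nabla^\C\lambda$ the $\C$-component of $\grad\lambda$, then
\begin{equation}\label{W}
2\lambda W=V-\nabla^\C\lambda .
\end{equation}

The next result is local, and completeness is not required.

\begin{prop}\label{dichotomy}
Let $M$ be a contact metric three-manifold of nonpositive sectional curvature. Then either $M$ is flat or $S$ is invertible everywhere.
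\end{prop}

\begin{proof}
Since $\det S=1-\lambda^2$, we have to show that $M$ is flat if $\lambda=1$ at some point. The Einstein tensor $G=\Ric-\frac12{\rm scal}\,g$ satisfies $G(\nu,\nu)=-K(\nu^\perp)\geq0$ for unit vectors $\nu$. Its diagonal entries are
\[
p=\lambda^2-1+2\lambda a,\qquad q=\lambda^2-1-2\lambda a,\qquad\kappa=-K(E_1,E_2),
\]
and its other entries are those of \eqref{matrix}. Hence
\begin{equation}\label{minors}
|V|^2\leq\kappa(p+q)=2\kappa(\lambda^2-1),\qquad(\xi\lambda)^2\leq pq\leq2q(\lambda^2-1).
\end{equation}
From \eqref{sectional} we get
\[
\dv W=\kappa+\frac{(\lambda-1)p+(\lambda+1)q}{2\lambda}\geq\kappa+\frac q2 .
\]
Let $\epsilon>0$, $w=\lambda^2-1+\epsilon$ and $Z=W/w$. Using \eqref{W} and \eqref{minors} we obtain
\[
w^2\dv Z\geq\tfrac12|V|^2+\tfrac14(\xi\lambda)^2+|\nabla^\C\lambda|^2-g(V,\nabla^\C\lambda)\geq2|W|^2+\tfrac14|\grad\lambda|^2 .
\]
We multiply by $\chi^2/w^2$, where $\chi$ has compact support, and integrate by parts. Since $2|\chi||Z||\grad\chi|\leq2\chi^2|Z|^2+\frac12|\grad\chi|^2$, this gives
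\[
\int_M\chi^2\,\frac{|\grad\lambda|^2}{w^2}\leq2\int_M|\grad\chi|^2 .
\]
So on each compact set the $L^2$-norm of $\grad\log w$ is bounded independently of $\epsilon$.

Suppose that $\lambda(x)=1$. Since $|\xi\lambda|\leq\sqrt{pq}\leq\lambda^2-1$, we have $\lambda=1$ along the orbit of $x$. We choose cylindrical coordinates $(r,\vartheta,z)$ on a small relatively compact neighbourhood of $x$, with this orbit as axis. The smooth function $\lambda^2-1$ attains its minimum on the axis, and so $\lambda^2-1\leq Cr^2$.

Assume that $\lambda>1$ somewhere in this neighbourhood. Then there are $r_0>0$ and an open set of pairs $(\vartheta,z)$ on which $\lambda^2-1$ has a positive lower bound at $r=r_0$. For these pairs and small $\epsilon$, the Cauchy--Schwarz inequality gives
\[
\int_{\sqrt\epsilon}^{r_0}(\partial_r\log w)^2\,r\,dr\geq\frac{(\log(1/\epsilon)-C')^2}{\log(r_0/\sqrt\epsilon)} .
\]
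The right-hand side is unbounded for $\epsilon\to0$, which is a contradiction.

The set $\{\lambda=1\}$ is therefore open and closed, and so $\lambda=1$ on $M$. Then $p=q=0$, and $V=0$ by \eqref{minors}. It follows from \eqref{W} that $W=0$, and hence $\kappa=0$. Thus $G=0$ and $M$ is flat.
\end{proof}

We can now prove Theorem \ref{complete}. If all planes containing $\xi$ have negative curvature, then $S$ is invertible by Proposition \ref{invertible}, and Proposition \ref{novisibility} applies. This includes the case of a negative upper curvature bound, in which the visibility axiom holds. If $\dim M=3$, then by Proposition \ref{dichotomy} either Proposition \ref{novisibility} applies or the universal covering is $\R^3$, which is not a visibility manifold.

\smallskip
It remains to prove Theorem \ref{ricci}. Assume that $\Ric\leq0$ and write $R_{ii}=\Ric(E_i,E_i)$. From \eqref{matrix} we get
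\begin{equation}\label{divergence}
2\lambda\dv W=-(\lambda+1)R_{11}-(\lambda-1)R_{22}\geq0 .
\end{equation}
The principal minors of \eqref{matrix} give $r_2^2\leq2(\lambda^2-1)|R_{11}|$ and $r_1^2\leq2(\lambda^2-1)|R_{22}|$. Hence
\[
|V|^2\leq4\lambda(\lambda+1)\dv W\leq8\lambda^2\dv W .
\]
For $Z=W/\sqrt\lambda$ we obtain from \eqref{W} that
\[
\sqrt\lambda\,\dv Z=\dv W+|W|^2-\frac{g(V,W)}{2\lambda}\geq\Big(1-\frac1{\sqrt2}\Big)(\dv W+|W|^2).
\]
In particular $\dv Z\geq\frac14|Z|^2$. Integration by parts yields
\[
\int_M\chi^2|Z|^2\leq64\int_M|\grad\chi|^2
\]
for every compactly supported Lipschitz function $\chi$. As $M$ is complete and has finite volume, we can let $\chi$ tend to $1$ in such a way that the right-hand side tends to zero. Thus $W=0$, that is, $b=c=0$.

Now \eqref{matrix} and \eqref{divergence} give $R_{11}=0$, $(\lambda-1)a=0$ and $a\geq0$. On the open set $\{\lambda>1\}$ we also have $R_{22}=0$. There all off-diagonal entries of the semidefinite matrix \eqref{matrix} vanish, which means that $d\lambda=0$. So $\lambda$ is constant on $M$.

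If $\lambda>1$, then $a=0$. If $\lambda=1$, the Jacobi identity for $E_1,E_2,\xi$ gives $E_1a=E_2a=0$. Since $[E_1,E_2]=-2\xi$, the function $a$ is constant in this case too. This proves \eqref{lie}.

Conversely, for a frame as in \eqref{lie} the Ricci tensor is diagonal with entries $0$, $-2(\lambda+1)a$ and $2(1-\lambda^2)$. So it is nonpositive and not definite. By \eqref{sectional} we have $K(E_1,E_2)>0$ if $\lambda>1$, and $K(\xi,E_1)>0$ if $a>0$. For $(\lambda,a)=(1,0)$ the metric is flat. This completes the proof of Theorem \ref{ricci}.

\end{document}
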